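\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Stability for $\Sigma^m(P_n)$]{Stability for the BNSR-invariants of the pure braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a character outside the $m$-th BNSR-invariant of a pure braid group involves at most $4m$ strands, and we list the characters that reach this bound. In each degree, the invariants of all the pure braid groups are therefore determined by a single group. We also compute the invariants in all degrees on an infinite family of characters, where deciding membership turns out to be coNP-hard.
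\end{abstract}

\subjclass[2020]{20F65, 20F36}
\keywords{BNSR invariants, sigma invariants, pure braid groups, arc complexes}
\maketitle

The Bieri--Neumann--Strebel--Renz invariants of a group form a descending chain $\Sigma^1\supseteq\Sigma^2\supseteq\cdots$ of open subsets of its character sphere \cite{BNS87,BR88,Re88}. The $m$-th of them decides which subgroups above the commutator subgroup are of type $F_m$. For the pure braid group $P_n$, Koban, McCammond and Meier showed that the complement of $\Sigma^1$ is a union of circles, each pulled back from $P_3$ or $P_4$ \cite{KMM15}. So however large $n$ is, finite generation is decided on four strands. Rogov has since described $\Sigma^1$ for the fundamental group of any smooth quasi-projective variety \cite{Ro24}. In higher degrees, Zaremsky located particular characters which show that the chain for $P_n$ decreases strictly until it reaches $\Sigma^{n-2}$, and he proved that it is constant from there on \cite{Za17}. In this article we show that the four-strand phenomenon is the first case of a theorem that holds in every degree.

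\begin{mainthm}\label{thm:A}
Let $m\geq1$ and $n\geq 4m$. The complement of $\Sigma^m(P_n)$ is the union of the pullbacks of the complement of $\Sigma^m(P_{4m})$ under the $\binom{n}{4m}$ maps that forget all but $4m$ strands. The number $4m$ cannot be lowered.
\end{mainthm}

It follows that a subgroup of $P_n$ containing the commutator subgroup is of type $F_m$ if and only if all of its $4m$-strand images are (Corollary~\ref{cor:subgroups}).

Theorem~\ref{thm:A} comes from an estimate for individual characters. The \emph{depth} of a non-zero character $\chi$ is the least $m$ such that $[\chi]\notin\Sigma^m$. If $\chi$ is non-zero on the center of $P_n$, its depth is infinite. Otherwise $\chi$ is a character of the pure mapping class group of a sphere with $n+1$ marked points, and its \emph{support} is the set of those points that cannot be forgotten. Precise definitions are in Section~\ref{sec:pure}.

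\begin{mainthm}\label{thm:B}
Let $\chi$ be a non-zero character of $P_n$ that kills the center and whose support has $s$ points. Then
\[
 s/4\ \leq\ \depth(\chi)\ \leq\ s-3 .
\]
The lower bound is attained exactly when $\chi$ is a sum of characters from $P_3$-circles and $P_4$-circles with pairwise disjoint supports.
\end{mainthm}

In particular the depth is $1$ exactly when $s=4$, which is the theorem of \cite{KMM15}. Between the two bounds, the depth depends on the arithmetic of $\chi$. In the next statement $S_{ij}$ is the standard generator that twists strands $i$ and $j$.

\begin{mainthm}\label{thm:C}
Let $w_1,\dots,w_\ell$ be non-zero real numbers with sum zero, and let $\chi$ be the character of $P_{\ell+1}$ that sends $S_{i,\ell+1}$ to $w_i$ and kills the other standard generators. Then $\depth(\chi)=\ell-b$, where $b$ is the largest number of blocks in a partition of the $w_i$ into blocks with sum zero. Consequently it is coNP-hard to decide, given $n$, $m$ and a homomorphism $P_n\to\Z$, whether its kernel is of type $F_m$.
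\end{mainthm}

The circles of \cite{KMM15} also make up the first resonance variety of $P_n$ \cite{CS99}. In all degrees, resonance and characteristic varieties give characters in the complement of the invariants \cite{PS10,LS26}, but these bounds never certify that a character lies inside. Our argument works from the inside, and it shows as well that the higher characteristic varieties of $P_n$ are pulled back from $4m$ strands (Corollary~\ref{cor:local}). We do not list the whole complement of $\Sigma^m(P_{4m})$ for $m\geq2$, and we do not decide whether it always agrees with resonance.

The first three sections collect what we need about BNSR-invariants, pure braid groups and graphs. The fourth proves that certain complexes of arcs are highly connected. The fifth gives upper bounds on depth, the sixth gives lower bounds and proves the main theorems, and the last draws two consequences.

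\section{BNSR invariants}\label{sec:bnsr}

We begin with the definition and with four standard tools. Every group whose invariants we consider is of type $F$, meaning that it has a finite classifying space.

\begin{defn}[BNSR-invariants and depth]
Let $Y$ be the universal cover of a finite classifying space for $G$, and let $\chi\colon G\to\R$ be a non-zero homomorphism, or \emph{character}. Choose a continuous height function $h\colon Y\to\R$ with $h(gy)=\chi(g)+h(y)$, and let $Y_t$ be the largest subcomplex on which $h\geq t$. The class $[\chi]$ of $\chi$ under positive scaling lies in $\Sigma^m(G)$ if for every $t$ there is a $u\leq t$ such that $Y_t\to Y_u$ is trivial on $\pi_i$ for all $i<m$. This does not depend on the choices, and $\Sigma^0(G)$ is the whole character sphere. We write $\depth(\chi)$ for the least $m$ with $[\chi]\notin\Sigma^m(G)$, or $\infty$ if there is none. The zero character has depth $0$.
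\end{defn}

By the theorem of Bieri and Renz \cite{BR88,Re88}, a subgroup $N\supseteq[G,G]$ is of type $F_m$ if and only if every non-zero character that kills $N$ has depth greater than $m$.

\begin{lem}[Center; {\cite[Lemma 2.1]{MMV01}}]\label{lem:center}
A character that is non-zero on the center of $G$ has infinite depth.
\end{lem}

\begin{lem}[Extensions]\label{lem:ext}
Let $\pi\colon G\onto Q$ have kernel $N$, with $N$ and $Q$ of type $F$. Then $\depth(\chi\circ\pi)=\depth(\chi)$ for every character $\chi$ of $Q$.
\end{lem}

\begin{proof}
There is a finite classifying space for $G$ that maps to one for $Q$, and that is built by attaching, over each cell, the product of that cell with a finite classifying space for $N$ \cite[\S7.1]{Ge08}. Let $p$ be the induced map of universal covers. Its fibers are contractible, so $p^{-1}(Z)\to Z$ is a homotopy equivalence for every subcomplex $Z$. If $h$ is a height function for $\chi$, then $h\circ p$ is one for $\chi\circ\pi$. Hence the two filtrations have the same connectivity properties.
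\end{proof}

Our lower bounds all come from the following criterion of Meier, Meinert and VanWyk, which we have restated in terms of depth.

\begin{lem}[Actions; {\cite[\S3]{MMV98}}]\label{lem:action}
Let $d\geq1$ and let $G$ act on a $(d-2)$-connected simplicial complex with finitely many orbits of simplices. Suppose that the stabilizer $G_\sigma$ of each simplex $\sigma$ is of type $F$ and fixes $\sigma$ pointwise. If
\[
 \dim\sigma+\depth(\chi|_{G_\sigma})\geq d
\]
for every $\sigma$, then $\depth(\chi)\geq d$.
\end{lem}

For upper bounds, let $\K$ be the field of fractions of the group ring $\Q[\R]$. Write $\K_\chi$ for $\K$ with $G$ acting through $\chi$.

\begin{lem}[Homology]\label{lem:homology}
If $\chi\neq0$ and $H_i(G;\K_\chi)\neq0$, then $\depth(\chi)\leq i$.
\end{lem}

\begin{proof}
If $[\chi]\in\Sigma^i(G)$, then the chain complex of $Y$ becomes exact through degree $i$ over the Novikov completion of $\Z G$; see \cite{FGS10} or \cite[\S5]{PS10}. Being a free complex, it is then split exact in this range. The completion maps to a field of formal series that contains $\K$. So the homology in degree $i$ vanishes over that field, and therefore over $\K$.
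\end{proof}

\section{Pure braid groups}\label{sec:pure}

It is convenient to place the strands and the point at infinity on an equal footing. The facts about mapping class groups used here and in Section~\ref{sec:invariant} can be found in \cite{FM12}.

\begin{defn}[Sphere groups]
For a finite set $V$ with at least three elements, let $\Gamma_V$ be the pure mapping class group of a sphere with marked points $V$. The center of $P_n$ is generated by the full twist $\Delta$. For $n\geq2$ the quotient $P_n/\langle\Delta\rangle$ is $\Gamma_V$ with $V=\{1,\dots,n,\infty\}$.
\end{defn}

\begin{defn}[Weights and support]\label{def:weights}
Let $\chi$ be a character of $\Gamma_V$. Its \emph{weight} $\chi_{ij}$ is its value on the Dehn twist about a curve surrounding just $i$ and $j$. The \emph{graph} $K_\chi$ has vertex set $V$, with an edge joining $i$ and $j$ whenever $\chi_{ij}\neq0$. The \emph{support} of $\chi$ is the set of vertices that are not isolated.
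\end{defn}

The abelianization of $P_n$ is free on the generators $S_{ij}$. In it, the twist about a curve surrounding a set of strands is the sum of the $S_{ij}$ over all pairs in that set. For a character that kills $\Delta$ this gives $\chi_{ij}=\chi(S_{ij})$ and $\chi_{i\infty}=-\sum_{j\leq n}\chi_{ij}$. Hence the characters of $\Gamma_V$ correspond to the symmetric systems of weights satisfying
\begin{equation}\label{eq:balance}
 \sum_{j\in V\setminus\{i\}}\chi_{ij}=0\qquad\text{for every } i\in V,
\end{equation}
and the value of $\chi$ on the twist about a curve surrounding $A\subset V$ is
\begin{equation}\label{eq:twist}
 \chi(A):=\sum_{\{i,j\}\subseteq A}\chi_{ij}.
\end{equation}
By \eqref{eq:balance}, no vertex of $K_\chi$ has valence one, and the restriction of the weights to a component of $K_\chi$ is again a character.

\begin{lem}[Forgetting]\label{lem:forget}
The quotient map $P_n\to\Gamma_{\{1,\dots,n,\infty\}}$ and the forgetful maps $\phi_A\colon P_n\to P_A$ and $\Gamma_V\to\Gamma_W$ are split epimorphisms, and pulling back along any of them preserves depth. In particular, adding or deleting isolated vertices does not change the depth of a character of $\Gamma_V$.
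\end{lem}

\begin{proof}
The splittings are classical. The first kernel is $\Z$ and the others are iterated extensions of finitely generated free groups, so Lemma~\ref{lem:ext} applies. Pulling back from $\Gamma_W$ extends the weights by zero, which gives the last statement.
\end{proof}

\begin{defn}[Circles]
The only solution of \eqref{eq:balance} on three points is zero. On four points $\{i,j,k,l\}$ the solutions are those with
\[
 \chi_{ij}=\chi_{kl},\quad \chi_{ik}=\chi_{jl},\quad \chi_{il}=\chi_{jk},\quad \chi_{ij}+\chi_{ik}+\chi_{il}=0 .
\]
They form a circle in the character sphere of $P_n$. In the language of \cite{KMM15} this is a \emph{$P_3$-circle} if one of the four points is $\infty$, and a \emph{$P_4$-circle} otherwise.
\end{defn}

\section{Graphs}\label{sec:graphs}

The lower bound on depth will count the leaves of a suitable union of stars in $K_\chi$. This section shows that there are always enough of them.

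\begin{defn}[Star systems]
A \emph{star system} in a graph consists of disjoint sets of vertices $C$ and $L$, the \emph{centers} and the \emph{leaves}, and a map $c\colon L\to C$ with the following two properties.
\begin{enumerate}
\item Each leaf $i$ is adjacent to its center $c(i)$.
\item If a center has three or more leaves, then no two of them are adjacent.
\end{enumerate}
There is no condition on edges that run between different stars.
\end{defn}

\begin{lem}[Matchings]\label{lem:matching}
Let $K$ be a graph with $s$ vertices, none of them isolated, and let $\nu$ be the size of a largest matching. Then $K$ has a star system with $s-\nu\geq s/2$ leaves.
\end{lem}

\begin{proof}
Fix a largest matching. No two unmatched vertices are adjacent, so we can attach each unmatched vertex to a matched neighbor. Consider a matching edge $xy$. There are no distinct unmatched vertices $u$ and $v$ adjacent to $x$ and $y$ respectively, since $xy$ could then be traded for $ux$ and $yv$. So we may name the ends so that nothing is attached to $y$. Make $x$ a center whose leaves are $y$ and the vertices attached to $x$. If at least two vertices are attached to $x$, the same observation shows that none of them is adjacent to $y$. Thus (2) holds, and every vertex other than the $\nu$ centers is a leaf.
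\end{proof}

\begin{lem}[Components of size four]\label{lem:four}
Let $K$ be a graph with $s$ vertices, each of valence at least two. If no star system has more than $s/2$ leaves, then every component of $K$ has exactly four vertices.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:matching} there is a perfect matching, and it is a star system with $s/2$ leaves. Let $xy$ be a matching edge. Choose any neighbors $u$ of $x$ and $v$ of $y$ outside $\{x,y\}$; these exist by the valence hypothesis. Suppose that $u$ and $v$ lie on different matching edges. Discard $xy$, make $u$ a center whose leaves are its partner and $x$, and make $v$ a center whose leaves are its partner and $y$. This star system has $s/2+1$ leaves, a contradiction.

So $u$ and $v$ lie on the same matching edge, whichever neighbors were chosen. Each matching edge is therefore joined to exactly one other matching edge, and the two of them span a component.
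\end{proof}

\section{Tethers}\label{sec:tethers}

In this section we study the complexes to which Lemma~\ref{lem:action} will be applied.

\begin{defn}[Tether complex]
Let $S$ be a compact connected oriented surface with finitely many interior marked points, and let $L$ be a set of these points, called leaves. For each leaf $i$, fix a non-empty finite set $F_i\subset\partial S$ of \emph{feet}. A \emph{tether} of $i$ is an isotopy class of embedded arcs from $i$ to a point of $F_i$, with interior disjoint from $\partial S$ and from the marked points. The \emph{tether complex} $\T$ has the tethers as its vertices. A set of tethers spans a simplex if they belong to distinct leaves and can be drawn disjointly apart from shared feet.
\end{defn}

Cutting along a tether leaves $S$ connected and doubles the foot of that tether. The link of the tether is the tether complex of the cut surface. It has one leaf fewer, and its sets of feet are the preimages of the $F_i$.

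The proof below uses arc surgery in the style of Hatcher \cite{Ha91}, and the step that replaces one vertex by another is modeled on an argument in \cite{BFMWZ16}. The second assertion is essentially due to Hatcher and Wahl \cite{HW10}.

\begin{lem}[Connectivity]\label{lem:conn}
Let $q\geq-1$ and let $\ell$ be the number of leaves. If $\ell\geq2q+3$, then $\T$ is $q$-connected. If all the sets $F_i$ are equal, then $\ell\geq q+2$ suffices.
\end{lem}

\begin{proof}
We induct on $q$, for all surfaces at once. When $q=-1$ the claim is that $\T$ is non-empty, which is clear. Let $q\geq0$ and suppose first that $\ell\geq 2q+3$.

Fix a leaf $i$ and a tether $a$ of $i$. Let $\T_0$ be the full subcomplex spanned by the tethers of the other leaves. No two tethers of $i$ are adjacent, so $\T$ is obtained from $\T_0$ by coning off their links. These links are $(q-1)$-connected by induction, so the pair $(\T,\T_0)$ is $q$-connected. It is therefore enough to prove that the inclusion $X\to\T$ is null-homotopic for every finite subcomplex $X\subseteq\T_0$ of dimension at most $q$.

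Draw $a$ and the vertices of $X$ in pairwise minimal position with no triple crossings. We induct on the total number of times that vertices of $X$ cross $a$. If this number is zero, then $X$ lies in the star of $a$ and we are done. Otherwise take the crossing nearest to $i$ along $a$. Let $b$ be the vertex of $X$ that makes this crossing, and let $a_0$ be the segment of $a$ from the crossing to $i$. Push $b$ along $a_0$ and over $i$ to get a new tether $b'$. It has the same ends as $b$ and crosses $a$ fewer times. We can draw $b$ and $b'$ as the two sides of a thin bigon $B$ that runs along $b\cup a_0$ and has $i$ as its only interior marked point. See Figure~\ref{fig:bigon}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
 \fill[blue!12] (1,0) .. controls (3.6,.8) and (3.6,2.2) .. (1,3) -- cycle;
 \draw[very thick] (-1.5,0)--(4,0);
 \draw (1,0)--(1,3);
 \draw (1,0) .. controls (3.6,.8) and (3.6,2.2) .. (1,3);
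 \draw[dashed] (-1.5,1.5)--(2.2,1.5);
 \fill (1,3) circle (2pt);
 \fill (2.2,1.5) circle (2pt);
 \fill (1,0) circle (2pt);
 \node[left] at (1,2.3) {$b$};
 \node[right] at (2.95,1.5) {$b'$};
 \node[above] at (-.6,1.5) {$a$};
 \node[above] at (2.2,1.55) {$i$};
 \node at (1.6,.85) {$B$};
 \node[right] at (4,0) {$\partial S$};
\end{tikzpicture}
\caption{Pushing the tether $b$ over the leaf $i$.\label{fig:bigon}}
\end{figure}

Let $Z$ be the complex of those tethers of the remaining $\ell-2$ leaves that avoid $B$, except possibly at its foot. This is the tether complex of the connected surface obtained by cutting out $B$, so it is $(q-1)$-connected by induction. It lies in the links of both $b$ and $b'$. It also contains $\lk_X(b)$, because a vertex of $X$ adjacent to $b$ crosses neither $b$ nor $a_0$.

Since $\lk_X(b)$ has dimension at most $q-1$, its inclusion into $Z$ extends to a map from the cone on $\lk_X(b)$ into $Z$. The complexes $b*Z$ and $b'*Z$ are contractible. So the cones $b*\lk_X(b)$ and $b'*\lk_X(b)$ are both homotopic to this extension relative to $\lk_X(b)$. Hence the inclusion of $X$ is homotopic to the simplicial map that sends $b$ to $b'$ and fixes the other vertices. The image of this map is a finite subcomplex of $\T_0$ of dimension at most $q$ with fewer crossings, and so the inclusion of $X$ is null-homotopic.

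Now suppose that the sets $F_i$ are equal and $\ell\geq q+2$. The sets of feet remain equal after cutting, so the links of the tethers of $i$ are again $(q-1)$-connected by induction. This time the arc inside $B$ from its foot to $i$ is a tether $e$. The cone $e*Z$ is contractible, contains $\lk_X(b)$, and lies in the links of both $b$ and $b'$. The argument goes through with $e*Z$ in place of $Z$.
\end{proof}

\section{Characters in the complement}\label{sec:complement}

The upper bounds come from Euler characteristics and retractions onto products.

\begin{lem}[Euler characteristic]\label{lem:euler}
If $|W|=s\geq4$ and $\chi$ is a character of $\Gamma_W$, then $H_i(\Gamma_W;\K_\chi)\neq0$ for some $i\leq s-3$.
\end{lem}

\begin{proof}
The group $\Gamma_W$ is an iterated extension of free groups of ranks $2,3,\dots,s-2$. So it has a finite classifying space of dimension $s-3$ with non-zero Euler characteristic. This Euler characteristic is also the alternating sum of the dimensions of the $H_i(\Gamma_W;\K_\chi)$.
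\end{proof}

\begin{thm}[Characters in the complement]\label{thm:complement}
Let $\chi_1,\dots,\chi_r$ be non-zero characters of $P_n$ that kill $\Delta$. Let $W_j$ be the support of $\chi_j$ and put $A_j=W_j\setminus\{\infty\}$. Suppose either that the sets $A_j$ are pairwise disjoint, or that there is a strand $c$ such that any two of them meet exactly in $\{c\}$. Then
\[
 \depth(\chi_1+\dots+\chi_r)\leq\sum_{j=1}^r\bigl(|W_j|-3\bigr).
\]
\end{thm}

\begin{proof}
We first check that $P_n\to\prod_j P_{A_j}$ splits, by building a section up to homotopy of the corresponding map of configuration spaces. If the $A_j$ are disjoint, shrink the $r$ given configurations into disjoint disks. If they share $c$, translate each configuration so that $c$ is at the origin. Then rescale them in turn, so that each lies closer to the origin than every non-zero point of the next. In both cases the unused strands are parked far away.

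By Lemma~\ref{lem:forget}, the composite $P_n\to\prod_j\Gamma_{W_j}$ splits as well, and $\chi=\sum\chi_j$ is pulled back along it. Therefore $H_*(P_n;\K_\chi)$ surjects onto
\[
 H_*\Bigl(\prod_j\Gamma_{W_j};\K_\chi\Bigr)\cong\bigotimes_j H_*(\Gamma_{W_j};\K_{\chi_j}).
\]
By Lemma~\ref{lem:euler} this is non-zero in some degree at most $\sum(|W_j|-3)$. Now apply Lemma~\ref{lem:homology}.
\end{proof}

\section{Characters in the invariant}\label{sec:invariant}

We now attach a tether complex to a star system and bound the depth by induction on the number of leaves.

\begin{defn}[The action]\label{def:action}
Let $\chi$ be a character of $\Gamma_V$ and let $c\colon L\to C$ be a star system in $K_\chi$ with $L\neq\emptyset$. By adding isolated vertices we may assume that $|V\setminus L|\geq3$. Let $S$ be the surface obtained from the marked sphere by replacing each center with a boundary circle, and choose one point on each of these circles. The only foot of a leaf $i$ is the chosen point on the circle of $c(i)$. Let $\T$ be the resulting tether complex.

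Let $G$ be the group of mapping classes of $S$ that fix the boundary and the marked points pointwise. It is a central extension of $\Gamma_V$ by the free abelian group generated by the boundary twists. We regard $\chi$ as a character of $G$, which by Lemma~\ref{lem:ext} does not change its depth. The group $G$ acts on $\T$, and a simplex is determined up to this action by its set of leaves and the order of its tethers at each foot. So there are finitely many orbits. Since $G$ fixes every leaf, the stabilizer of a simplex fixes that simplex pointwise.
\end{defn}

For a simplex $\sigma$ of $\T$, let $L_\sigma$ be its set of leaves and put $V_\sigma=V\setminus L_\sigma$. For $u\in V_\sigma$, let $A_u$ consist of $u$ together with the leaves that $\sigma$ tethers to $u$. Thus $A_u=\{u\}$ unless $u$ is a center. Call $\sigma$ \emph{dead} if $\chi(A_u)=0$ for every $u$, in the notation of \eqref{eq:twist}.

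\begin{lem}[Stabilizers]\label{lem:stab}
The stabilizer $G_\sigma$ is of type $F$. If $\sigma$ is not dead, then $\chi|_{G_\sigma}$ has infinite depth. If $\sigma$ is dead, then $\chi|_{G_\sigma}$ has the same depth as the character $\chi^\sigma$ of $\Gamma_{V_\sigma}$ with weights
\[
 \chi^\sigma_{uv}=\sum_{i\in A_u,\ j\in A_v}\chi_{ij}.
\]
\end{lem}

\begin{proof}
The group $G_\sigma$ is the pure mapping class group of the surface obtained by cutting along $\sigma$. It is therefore a central extension of $\Gamma_{V_\sigma}$ by a free abelian group. This free abelian group is generated by the twists about the curves that surround the sets $A_u$ with $u\in C$. If $\chi$ is non-zero on one of these twists, Lemma~\ref{lem:center} applies. Otherwise $\chi|_{G_\sigma}$ descends to $\Gamma_{V_\sigma}$, with the same depth by Lemma~\ref{lem:ext}. Its weight on $u,v$ is $\chi(A_u\cup A_v)$. Since $\chi(A_u)=\chi(A_v)=0$, this equals the displayed sum.
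\end{proof}

The next theorem is the heart of the article. For three disjoint edges it is the Disjoint Triple Lemma of \cite{KMM15}.

\begin{thm}[Characters in the invariant]\label{thm:invariant}
If $\chi$ is a character of $\Gamma_V$ and $K_\chi$ has a star system with $\ell$ leaves, then $\depth(\chi)\geq\ell/2$.
\end{thm}

\begin{proof}
We induct on $\ell$, the case $\ell=0$ being empty. Let $\ell\geq1$, put $d=\lceil\ell/2\rceil$, and use the action of Definition~\ref{def:action}. Since $\ell\geq2d-1$, the complex $\T$ is $(d-2)$-connected by Lemma~\ref{lem:conn}. By Lemmas~\ref{lem:action} and~\ref{lem:stab}, it is enough to show that every dead simplex $\sigma$ satisfies
\[
 \dim\sigma+\depth(\chi^\sigma)\geq d .
\]

Let $\sigma$ be dead and have $k$ tethers. If $\sigma$ tethered exactly one leaf $i$ to some center $u$, we would have $\chi(A_u)=\chi_{iu}\neq0$. So each center receives either no tethers or at least two. In particular $k\geq2$.

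We claim that the remaining $\ell-k$ leaves, with their original centers, form a star system for $\chi^\sigma$. Weights between remaining leaves are unchanged, so condition (2) persists. For condition (1), let $j$ be a remaining leaf with center $u$. If $A_u=\{u\}$, then $\chi^\sigma_{ju}=\chi_{ju}$. If not, then $A_u$ contains at least two leaves, so $u$ had at least three. By (2), $j$ is adjacent to no leaf in $A_u$, and again $\chi^\sigma_{ju}=\chi_{ju}$. In both cases this weight is non-zero, which proves the claim.

By induction,
\[
 \dim\sigma+\depth(\chi^\sigma)\ \geq\ k-1+\frac{\ell-k}{2}\ =\ \frac{\ell}{2}+\frac{k-2}{2}\ \geq\ \frac{\ell}{2}.
\]
The left side is an integer or infinite, so it is at least $d$.
\end{proof}

The three main theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The upper bound is the case $r=1$ of Theorem~\ref{thm:complement}. For the lower bound, apply Lemma~\ref{lem:matching} to $K_\chi$ with its isolated vertices removed. This gives a star system with at least $s/2$ leaves, so $\depth(\chi)\geq s/4$ by Theorem~\ref{thm:invariant}.

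Suppose that $\depth(\chi)=s/4$. By Theorem~\ref{thm:invariant} no star system has more than $s/2$ leaves, and by \eqref{eq:balance} every vertex in the support has valence at least two. Lemma~\ref{lem:four} shows that each non-trivial component of $K_\chi$ has four vertices. The restriction of $\chi$ to such a component lies on a $P_3$-circle or a $P_4$-circle, so $\chi$ has the stated form. Conversely, a sum of $r$ such characters with disjoint supports has $s=4r$, and its depth is at most $r$ by Theorem~\ref{thm:complement}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\chi$ be a non-zero character of $P_n$ of depth at most $m$. It kills $\Delta$ by Lemma~\ref{lem:center}, and its support has at most $4m$ points by Theorem~\ref{thm:B}. So there is a set $A$ of $4m$ strands such that $\chi(S_{ij})=0$ unless $i,j\in A$. This says that $\chi$ is pulled back along $\phi_A$. Pulling back preserves depth by Lemma~\ref{lem:forget}, which gives both inclusions. Finally, a sum of characters from $m$ different $P_4$-circles with disjoint supports has depth $m$ and is not pulled back from fewer than $4m$ strands.
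\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $c$ be strand $\ell+1$. The non-zero weights of $\chi$ are $\chi_{ic}=w_i$ and $\chi_{i\infty}=-w_i$. A partition into $b$ blocks $B_1,\dots,B_b$ with sum zero writes $\chi$ as a sum of characters with supports $B_j\cup\{c,\infty\}$. Theorem~\ref{thm:complement} gives
\[
 \depth(\chi)\leq\sum_j(|B_j|-1)=\ell-b .
\]

For the reverse inequality we induct on $\ell$. The empty list is allowed, and it has $b=0$ and depth $0$. For $\ell>0$, use the star system with the single center $c$ and leaves $1,\dots,\ell$. All leaves have the same foot, so $\T$ is $(\ell-2)$-connected by Lemma~\ref{lem:conn}. A simplex $\sigma$ with $k$ tethers is dead exactly when the corresponding $w_i$ have sum zero. In that case $\chi^\sigma$ is the character of the same kind defined by the other $\ell-k$ numbers. These can be split into at most $b-1$ blocks with sum zero, so
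\[
 \dim\sigma+\depth(\chi^\sigma)\geq(k-1)+(\ell-k)-(b-1)=\ell-b .
\]
Lemmas~\ref{lem:action} and~\ref{lem:stab} give $\depth(\chi)\geq\ell-b$.

For the last statement we use the NP-complete problem \textsc{3-Partition} \cite{GJ79}. Given positive integers $a_1,\dots,a_{3k}$ with sum $kB$, each strictly between $B/4$ and $B/2$, it asks whether they can be divided into $k$ groups with sum $B$. Let the $w_i$ be the $a_i$ together with $k$ copies of $-B$, so that $\ell=4k$. Every block with sum zero contains a copy of $-B$. Hence $b\leq k$, with equality exactly when the answer is yes. Both $\chi$ and $-\chi$ have depth $4k-b$. So the kernel of $\chi$ is of type $F_{3k}$ exactly when the answer is no.
\end{proof}

\section{Subgroups and local systems}\label{sec:consequences}

We close with the two consequences announced in the introduction.

\begin{cor}[Subgroups]\label{cor:subgroups}
Let $m\geq1$ and $n\geq4m$. A subgroup $N$ of $P_n$ containing $[P_n,P_n]$ is of type $F_m$ if and only if $\phi_A(N)$ is of type $F_m$ for every set $A$ of $4m$ strands. Moreover, $P_n$ maps onto a free abelian group of rank $\binom n2-\binom{4m}2+1$ with kernel of type $F_m$.
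\end{cor}

\begin{proof}
A character $\psi$ of $P_A$ kills $\phi_A(N)$ if and only if $\psi\circ\phi_A$ kills $N$, and these two characters have the same depth. The first claim now follows from Theorem~\ref{thm:A} and the theorem of Bieri and Renz.

The characters of depth at most $m$ are pulled back from $4m$ strands and kill $\Delta$. So they lie in finitely many subspaces of dimension $\binom{4m}{2}-1$. A generic rational subspace of complementary dimension meets each of these only in zero. The integral characters in that subspace define the required map.
\end{proof}

\begin{cor}[Local systems]\label{cor:local}
Let $\Bbbk$ be a field, let $n\geq 4m\geq4$, and let $\rho\colon P_n\to\Bbbk^\times$ be a homomorphism. If $H_i(P_n;\Bbbk_\rho)\neq0$ for some $i\leq m$, then $\rho$ factors through $\phi_A$ for a set $A$ of $4m$ strands.
\end{cor}

\begin{proof}
Define the depth of a homomorphism to $\Bbbk^\times$ as the least degree in which its twisted homology is non-zero. Write the weights multiplicatively, so that $K_\rho$ has an edge wherever $\rho_{ij}\neq1$. The proof of Theorem~\ref{thm:invariant} uses only \eqref{eq:twist}, the connectivity of $\T$, and Lemmas~\ref{lem:center}, \ref{lem:ext} and~\ref{lem:action}. We check these three lemmas for the new notion of depth.

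A central element acts trivially on homology, so all homology vanishes if it acts on $\Bbbk_\rho$ by a scalar other than $1$. This is Lemma~\ref{lem:center}. Lemma~\ref{lem:ext} is needed only for central extensions and for forgetting one point at a time. In both cases the quotient acts trivially on the homology of the kernel, so the lemma follows from the Hochschild--Serre spectral sequence. Lemma~\ref{lem:action} follows from the spectral sequence for the equivariant homology of the complex.

Thus $\rho(\Delta)=1$, and no star system in $K_\rho$ has more than $2m$ leaves. By Lemma~\ref{lem:matching}, the support of $\rho$ has at most $4m$ points.
\end{proof}

\end{document}
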